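# Critical Casimir forces along the iso-fields: existence of the scaling function and its exact asymptotic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using correlation inequalities and transfer matrices we study the critical Casimir force in a two-dimensional (2D) Ising strip with $(+,+)$ walls and a bulk field of either sign. We prove that the rescaled force converges to a scaling function $\vartheta(x,\eta)$ for all values of the temperature variable $x$ and the field variable $\eta$, and we control both ends of every iso-field. Along each negative iso-field the attraction grows without bound on cooling, as $\vartheta=-2^{19/16}|\eta||x|^{1/8}+o(1)$. On heating, $\vartheta\simeq-x^2e^{-x}$, with an amplitude independent of the field. We also locate the capillary condensation step and prove that a field favoring the wall phase never strengthens the attraction. Within the Derjaguin approximation, the force between two discs grows along a negative iso-field as $|\eta|^{1/2}|x|^{9/16}$.

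## I. Introduction

A fluid near its critical point mediates a long-ranged force between the walls that confine it [1,2]. In colloidal suspensions and lipid membranes the composition is rarely critical, so this force is needed at nonzero bulk field $h$.

For the 2D Ising strip with identical, strongly adsorbing walls, the force is known exactly at $h=0$ [3,4]. Numerical work in two [5] and three [6] dimensions shows that a field opposed to the walls makes it much stronger. Zubaszewska, Maciołek and Drzewiński [7] followed several iso-fields numerically in strips of widths 301 to 501. They inferred scaling from a data collapse and found that the attraction increases strongly on cooling at $h<0$. They left the high-temperature asymptotics open. A fit of their disc-disc data to the zero-field form gave an amplitude $1.6\pm0.2$ in place of $1$.

To our knowledge, exact calculations of the force in a bulk field have been confined to mean-field, Gaussian, spherical and one-dimensional models [2,8]. The sign of the force follows from reflection positivity [9]. At $T=T_c$, the continuum magnetization field has been constructed for $h\ne0$ [10]. Well below $T_c$, macroscopic thermodynamics predicts a force $-2m^*|h|$ up to the field given by the Kelvin equation, where $m^*$ is the spontaneous magnetization [11]. This prediction agrees with numerical data [5], but the argument is heuristic and gives no control of the critical region.

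Here we treat the lattice model rigorously. We prove that the two-variable scaling function exists and express it through zero-field correlations. We prove the macroscopic law in the scaling regime, with an error bound, and we settle the high-temperature amplitude. The main tool is an inequality of Ding, Song and Sun [12], which lets us bound finite-size effects at any field by an exactly known zero-field quantity.

## II. The model

Consider spins $s=\pm1$ on a square-lattice cylinder of circumference $M$, with rows $0$ and $w$ fixed to $+1$. The weight is $\exp(K\sum ss'+b\sum s)$. The sums run over bonds with at least one free end and over free spins. Here $K=J/k_BT$ and $b=Kh$, with $h$ in units of $J$. We write $k=|b|$.

Let $Z_M(w)$ be the partition function, $p(w)=\lim_M M^{-1}\ln Z_M(w)$ and $p_\infty=\lim_w p(w)/w$. The force per unit length is

$$f(w;b)=F_C/k_BT=p(w+1)-p(w)-p_\infty. \tag{1}$$

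The scaling limit is $L\to\infty$ with

$$K=K_c-\frac{x}{4L},\qquad b=\eta L^{-15/8}. \tag{2}$$

The parameter $L$ is real, and lengths are rounded to integers. We put $\xi=L/|x|$ and $\varphi_L(\lambda)=L^2f(\lambda L;b)$. To leading order, $x$ is the temperature variable of Ref. [7]. The field variable $y$ used there is related to ours by $\eta\approx0.0287\,|y|^{15/8}\operatorname{sgn}y$. The limit $L\to\infty$ is always taken before $|x|\to\infty$.

We use four known results at $b=0$.

**(Z1)** [3,4] With $E=\sqrt{x^2+q^2}$,

$$L^2f(L;0)\to\vartheta_0(x)=-\frac1\pi\int_0^\infty\frac{E\,dq}{1+\frac{E-x}{E+x}e^{2E}}.$$

Thus $\vartheta_0=-x^2e^{-x}[1+O(1/x)]$ as $x\to+\infty$, and $\vartheta_0=O(e^{-3|x|/2})$ as $x\to-\infty$.

**(Z2)** [3,4] Let $\Sigma(w)=\lim_M M^{-1}\ln(Z^{++}/Z^{+-})$ be the cost of reversing one wall. Then $L\Sigma(L)\to\mathcal E(x)=\sqrt{x^2+q^2}$, where $q$ is the root of $q\cot q=x$ with the smallest $q^2$. Thus $\mathcal E(x)\le|x|+\pi$, and $\mathcal E(x)\simeq2xe^{-x}$ as $x\to+\infty$.

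**(Z3)** [13] Below $T_c$, $m^*=(1-\sinh^{-4}2K)^{1/8}\simeq2^{3/16}\xi^{-1/8}$. Otherwise $m^*=0$.

**(Z4)** Take a smooth, bounded, simply connected domain with $+$ boundary and mesh $1/L$. Then $L^{j/8}\langle s_{z_1}\cdots s_{z_j}\rangle$ converges at distinct points, for $x=0$ [14] and for $x<0$ [15]. The Appendix supplies a substitute for $x>0$.

We use freely the Griffiths and FKG inequalities, and the monotonicity and duality of the random-cluster representation [16]. We need three further inequalities for finite ferromagnets with site-dependent fields $g$.

**(C1)** [17] If $|g'|\le g$, then $\langle s_us_v\rangle_{g'}\le\langle s_us_v\rangle_g$. Hence removing bonds cannot increase $\ln(Z_g/Z_{g'})$. Moreover, if $g=g^0+b$ with $g^0\ge0$, then $Z^2\operatorname{Cov}(s_u,s_v)$ is a power series in $b$ with nonnegative coefficients. Both facts follow by expanding two copies in the variables $s\pm s'$.

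**(C2)** If $|g'|\le g$, then $\operatorname{Cov}_{g'}(s_u,s_v)\ge\operatorname{Cov}_g(s_u,s_v)\ge0$.

This follows from the argument of Ellis and Monroe [18]. Take copies $s,s'$ in the field $g$ and $\tilde s,\tilde s'$ in the field $g'$. Put $\alpha,\beta=\frac12[(s+s')\pm(\tilde s+\tilde s')]$ and $\gamma,\delta=\frac12[(\tilde s-\tilde s')\pm(s-s')]$. The exponent has nonnegative coefficients in these variables, and their single-site moments are nonnegative. The difference of the covariances is $\langle\gamma_u\delta_v+\delta_u\gamma_v\rangle\ge0$.

**(C3)** [12, Theorem 1.1] For any real fields $g$ and any fields $e$ with values in $[0,\infty]$,

$$\langle s_u\rangle_{g+e}-\langle s_u\rangle_{g-e}\le2\langle s_u\rangle_e .$$

## III. Results

### A. Film geometry

**Theorem 1.** At every temperature and width, $f(w;b')\le f(w;b)\le0$ whenever $|b'|\le b$.

Thus the attraction weakens monotonically as $b>0$ grows, and it is at least as strong at $-b$ as at $b$. The proof works in any dimension.

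**Theorem 2.** For all real $x$ and $\eta$, the limit $\vartheta(x,\eta)=\lim L^2f(L;b)$ exists. It is given by Eqs. (14) and (16) below. The function $\varphi(\lambda)=\lim\varphi_L(\lambda)=\lambda^{-2}\vartheta(\lambda x,\lambda^{15/8}\eta)$ is continuous and nondecreasing for $\lambda>0$.

**Theorem 3.** As $x\to+\infty$, uniformly for $|\eta|\le x^{7/8}$,

$$\vartheta(x,\eta)=-x^2e^{-x}\left[1+O\!\left(|\eta|x^{-7/8}+x^{-1}\right)\right]. \tag{3}$$

**Theorem 4.** Fix $0<\varepsilon\le1/4$. Let $\eta<0$ and $u=2^{3/16}|\eta||x|^{-7/8}$. As $x\to-\infty$, uniformly for $u\le1-\varepsilon$,

$$\vartheta(x,\eta)=-2^{19/16}|\eta||x|^{1/8}\left[1+O(|x|^{-1/4})\right]+O(e^{-|x|}). \tag{4}$$

Uniformly for $1+\varepsilon\le u\le1/\varepsilon$, one has $\vartheta(x,\eta)=O(|x|^{3/4})$.

At fixed $\eta<0$ the total error in Eq. (4) is $O(|x|^{-1/8})$. In the variables of Ref. [7], $\vartheta\simeq-0.065\,|y|^{15/8}|x|^{1/8}$. For $\eta\ge0$, by contrast, Theorem 1 and (Z1) show that the force vanishes exponentially on cooling.

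A strong negative iso-field meets the Kelvin line $u=1$ at $|x_K|=2^{3/14}|\eta|^{8/7}$. There $|\vartheta|$ rises from $o(|x_K|)$ to $2|x_K|[1+o(1)]$, over an interval whose relative width vanishes as $\eta\to-\infty$.

### B. Basic bounds

The row-to-row transfer matrix is positive definite, so

$$Z_M(w)=\sum_\nu c_\nu\Lambda_\nu^w,\qquad c_\nu\ge0,\quad\Lambda_\nu>0. \tag{5}$$

Hence $p$ is convex, and $f(w)$ increases to zero as $w\to\infty$. This is the reflection positivity argument [9]. Define

$$I_M(w;a,a')=\ln\frac{Z_M(w)\,Z_M(w+a+a')}{Z_M(w+a)\,Z_M(w+a')},$$

$$I(w;a,a')=\lim_M\frac{I_M}{M}=\sum_{i=0}^{a-1}\left[f(w+a'+i)-f(w+i)\right]. \tag{6}$$

In the cylinder of width $w+a+a'$, let $A$ and $B$ be the rows at distances $a$ and $a'$ from the two walls. Let $A^+$ and $B^+$ be the events that these rows are entirely $+$. Then

$$I_M=\ln\frac{P(A^+\cap B^+)}{P(A^+)P(B^+)}=\int_0^\infty\!\!\int_0^\infty\sum_{u\in A,\,v\in B}\operatorname{Cov}_{t,t'}(s_u,s_v)\,dt\,dt', \tag{7}$$

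where $t$ and $t'$ are extra fields on $A$ and $B$. Since $|f(w)|=\lim_{a'\to\infty}I(w;1,a')$, inequality (C2) proves Theorem 1.

**Lemma 1.** In a finite ferromagnet with arbitrary fields, let $Z(\omega,\zeta)$ be the partition function with two disjoint sets $A,B$ frozen to $\omega,\zeta$. Then

$$Z(\omega,\zeta)=\alpha(\omega)\,\alpha'(\zeta)\,e^{F(\omega,\zeta)},$$

where $\alpha,\alpha'>0$, $F$ is increasing, and $0\le F\le\kappa_0$. Here $\kappa_0=2\ln[Z(+,+)/Z(+,-)]$, evaluated with all fields removed.

*Proof.* Put

$$F=\ln\frac{Z(\omega,\zeta)Z(-,-)}{Z(\omega,-)Z(-,\zeta)}.$$

By FKG, $F$ is increasing and lies between $0$ and $\kappa=F(+,+)$. Contract each of $A$ and $B$ to one spin. Flipping $A$ changes the effective field on $B$ by $\kappa/2$. Adding a field on $B$ does not change $\kappa$, so we may make the two effective fields $\pm\kappa/4$. Now (C3), with $e=\infty$ on $A$, gives $\tanh(\kappa/4)\le\tanh(\kappa_0/4)$. ∎

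Normalize $\alpha$ and $\alpha'$ to probability distributions, and denote the corresponding average by $\mathbb E$. Equation (7) becomes

$$I_M=\kappa+\ln\mathbb Ee^{F}-\ln\mathbb Ee^{F(+,\cdot)}-\ln\mathbb Ee^{F(\cdot,+)}\le\kappa_0 .$$

Dividing by $M$ and letting $M$, $a'$ and $a$ tend to infinity in turn, we obtain for every field

$$\sum_{i\ge w}|f(i;b)|\le2\Sigma(w). \tag{8}$$

Next consider a rectangle at zero field, with two opposite frozen sides of $n$ spins at distance $\ell$ and the other sides free. Cutting a long strip into such rectangles and using (C1) gives

$$\ln(Z^{++}/Z^{+-})\le n\,\Sigma(\ell). \tag{9}$$

Let $\mathsf U$ be the symmetric, positive definite column-to-column transfer matrix of the strip, and let $\psi$ be its normalized leading eigenvector. Apply Lemma 1 to $\mathsf U^L$, regarding the walls as fields. By Eq. (9), any two rows of the Markov matrix

$$\mathsf P(\omega,\zeta)=e^{-Lp}\,\mathsf U^L(\omega,\zeta)\,\psi(\zeta)/\psi(\omega)$$

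agree entry by entry within a factor $e^\Delta$, where $\Delta=4w\Sigma(L)$. Its stationary distribution is $\psi^2$. Therefore, for $n\ge1$,

$$e^{-\Delta}\le\frac{\mathsf U^{nL}(\omega,\zeta)}{e^{nLp}\,\psi(\omega)\psi(\zeta)}\le e^{\Delta}. \tag{10}$$

In particular $\operatorname{Tr}\mathsf P\le e^\Delta$. By Doeblin's bound, the subleading eigenvalues of $\mathsf P$ lie in $[0,1-e^{-\Delta}]$. Hence

$$0\le\ln Z_{nL}(w)-nL\,p(w)\le e^\Delta(1-e^{-\Delta})^n. \tag{11}$$

For $w=\lambda L$, $\Delta$ tends to $4\lambda\mathcal E(x)$, whatever the field.

We also need two zero-field estimates. They belong to the known near-critical theory [19], and we include a short derivation. Let $m(r)$ be the magnetization at the center of a square whose $+$ boundary is at distance $r$.

**Lemma 2.** There are constants $C,c>0$ such that, for $K$ near $K_c$:

(a) $m(r)\le m^*+C(1+r)^{-1/8}e^{-cr/\xi}$.

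(b) For $T<T_c$, take the free random-cluster measure on a square of side $\ell$. Its outer margin of width $r$, where $\xi\le r\le\ell/4$, contains an open circuit around the inner square with probability at least $1-C(\ell/r)e^{-cr/\xi}$.

*Proof.* For $T>T_c$, let $q(r)$ be the probability of an open crossing of the square annulus with radii $r$ and $2r$, under wired outer boundary conditions. It is at most the magnetization of the inner square, contracted to one spin. Flip the four outer sides one at a time and apply (C3) to each flip. Griffiths' inequality and Eq. (9) then give $q(r)\le8r\Sigma(r)$.

By (Z2), $q(r_0)$ is as small as we wish when $r_0$ is a large fixed multiple of $\xi$. A crossing at scale $r$ traverses a chain of at least $cr/r_0$ disjoint annuli of size $r_0$. The number of such chains is at most exponential in their length. The Peierls argument gives $q(r)\le Ce^{-cr/\xi}$. Part (b) follows by duality, on covering the midline of the margin by $C\ell/r$ annuli.

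For $T<T_c$, duality also shows that, with probability at least $1-Ce^{-cr/\xi}$, the square of radius $r$ contains an open circuit around the origin that is joined to infinity. Conditioning on the outermost circuit gives $m^*\ge(1-Ce^{-cr/\xi})m(r)$. With (Z3), this proves (a) for $r\ge C\xi$.

Apply this bound at the temperature below $T_c$ where $\xi=r/C$. Monotonicity in $K$ gives $m(r)\le Cr^{-1/8}$ at all higher temperatures. For $T>T_c$, use in addition $m(2r)\le m(r)q(r)$. ∎

### C. The scaling limit

We prove Theorem 2. In this subsection, constants may depend on $x$, $\eta$ and a compact range of $\lambda>0$.

*Free energy.* Let $G_L(\lambda)=L[p(\lambda L;b)-p(\lambda L;0)]$. Measure positions in units of $L$, and let $R_n=[0,n]\times(0,\lambda)$ with $n$ even.

For $x\le0$, let $\Omega_n$ be a domain as in (Z4) that coincides with the strip between the abscissas $-2$ and $n+2$. For $x>0$, let $\Omega_n$ be the cylinder obtained by gluing the ends of $R_n$. Define

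$$a_{n,L}=\ln\Big\langle\exp\Big(b\sum_{R_n}s\Big)\Big\rangle .$$

The average is taken at zero field in $\Omega_n$, and the end columns of $R_n$ have weight $1/2$. Then

$$a_{n,L}=nG_L+c_L+O(1), \tag{12}$$

with $c_L$ independent of $n$ and an error uniform in $n$ and $L$. On the cylinder this is Eq. (11), with $c_L=0$. In the planar domain,

$$e^{a_{n,L}}=\frac{\langle v|\mathsf U_0^L\,\mathsf U_b^{nL}\,\mathsf U_0^L|v'\rangle}{\langle v|\mathsf U_0^{(n+2)L}|v'\rangle},$$

where the positive vectors $v,v'$ describe the two ends. Applying Eq. (10) to the four powers gives Eq. (12), with $c_L=2\ln\langle\psi_0|\psi_b\rangle$.

Now fix $n$ and expand in $b$, in the manner of Ref. [10]. Let $d_i$ be the distance from $z_i$ to the nearest other point or wall, capped at $1$. Surrounding the points by disjoint $+$ squares and using Lemma 2(a) gives

$$0\le L^{j/8}\langle s_{z_1}\cdots s_{z_j}\rangle\le C^j\prod_i d_i^{-1/8}. \tag{13}$$

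The square of the right-hand side has integral at most $(C_nj)^j$ over $R_n^j$. Indeed, there are at most $(j+2)^j$ ways to choose what each $d_i$ refers to. For each choice, first integrate out the points to which no remaining point refers, and then open each remaining cycle by the Cauchy–Schwarz inequality. Each step costs a constant.

The correlations are therefore uniformly integrable, and the $j$th term of the series is at most $C_n^{\,j}j^{j/2}|\eta|^j/j!$. They converge almost everywhere, by (Z4) or the Appendix, to limits $\langle\sigma(z_1)\cdots\sigma(z_j)\rangle$. Thus $e^{a_{n,L}}$ converges. Its limit is positive by Jensen's inequality.

Subtracting Eq. (12) at $n=2$ shows that $G_L$ is bounded and that $\limsup G_L-\liminf G_L\le C/n$ for all large $n$. Hence $G_L$ converges to

$$G(\lambda)=\lim_{n\to\infty}\frac1n\ln\sum_{j\ge0}\frac{\eta^j}{j!}\int_{R_n^j}\langle\sigma(z_1)\cdots\sigma(z_j)\rangle_{\Omega_n}\,d^{2j}z. \tag{14}$$

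*Equicontinuity.* Convergence of a free energy does not by itself give convergence of its derivative. We must exclude a jump of the force, which capillary condensation might produce.

Let $w=\lambda L$, $M=nL$ and $t_0=w/2$. By Eq. (5), $\ln[Z_M(w+t)/Z_M(w)]$ equals a linear function of $t$ plus $\Psi(t)=\ln\mathbb Ee^{tY}$, where $Y$ is a centered random variable. The function $\Psi$ is convex and nonnegative, and

$$\Psi(t)+\Psi(-t)=I_M(w-t;t,t).$$

Equations (8) and (11) give $\Psi(\pm t_0)\le C_1n$ for some $C_1\ge1$. By convexity, $\Psi(\pm t_1)\le1$ at $t_1=t_0/(C_1n)$. For $0\le t\le t_1$ it follows that

$$\Psi(t)+\Psi(-t)\le2\,\mathbb E(\cosh tY-1)\le2(e-1)(t/t_1)^2 .$$

Using Eq. (11) again,

$$L\,I(w-t;t,t)\le Cn(t/L)^2+Ce^{-cn}.$$

For small $t/L$ we may choose $n=\lceil(2/c)\ln(L/t)\rceil$. For even $t$, Eq. (6) and monotonicity give $I(w-t;t,t)\ge\frac t2[f(w+t/2)-f(w-t/2)]$. Thus, for small $\theta\ge1/L$,

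$$0\le\varphi_L(\lambda+\theta)-\varphi_L(\lambda-\theta)\le C\theta\ln(1/\theta). \tag{15}$$

*The force.* Let $g_L=L^2[p_\infty(b)-p_\infty(0)]$, and let $\varphi_L^0$ be $\varphi_L$ at zero field. Up to rounding,

$$\int_\lambda^{\lambda'}(\varphi_L-\varphi_L^0)=G_L(\lambda')-G_L(\lambda)-(\lambda'-\lambda)g_L .$$

By Eq. (8) and monotonicity, $\limsup_L|\varphi_L(\lambda)|\le8\lambda^{-2}\mathcal E(\lambda x/2)$ at any field. This bound vanishes as $\lambda\to\infty$. Taking $\lambda'=\lambda+1$ with $\lambda$ large shows that $g_L$ converges to $\lim_{\lambda\to\infty}G(\lambda)/\lambda$.

The integrals of $\varphi_L$ over all intervals therefore converge. By Eq. (15), $\varphi_L$ converges to a continuous function. Hence $G$ is continuously differentiable, and

$$\vartheta(x,\eta)=\vartheta_0(x)+G'(1)-\lim_{\lambda\to\infty}\frac{G(\lambda)}\lambda. \tag{16}$$

This proves Theorem 2.

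Every surface field $h_1\ge1$, including those of Ref. [7], gives the same limit. Such a wall is a $+$ wall with an extra field $t\ge0$ on the adjacent row. If $m_1$ is the magnetization of that row, FKG gives $\partial_tf(w)=2[m_1(w+1)-m_1(w)]\le0$. The force thus lies between its values $f(w)$ at $t=0$ and $f(w-2)$ at $t=\infty$, and Eq. (15) applies.

### D. High temperatures

We prove Theorem 3. Put $\rho=|\eta|x^{-7/8}\le1$. Consider Eq. (7) with $M=3L$ and $w,a,a'\le L$, and let $\Phi$ be the sum of the free spins.

At $b=0$, a spin at distance $r$ from the nearest of $A$, $B$ and the walls has mean at most $m(r)$. By (C2), all covariances at $b\ge0$ are bounded by those with no fields and no walls. At separation $r$ they are therefore at most $m(r/3)^2$. Lemma 2(a) gives, uniformly in $t$ and $t'$,

$$k\langle\Phi\rangle_{b=0}\le CkL\xi^{7/8}=C\rho,\qquad k^2\sup_{b\ge0}\operatorname{Var}\Phi\le Ck^2L^2\xi^{7/4}=C\rho^2 .$$

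Let subscripts denote the value of $b$. Then $\ln(Z_k/Z_0)\le C\rho$, and Jensen's inequality gives $\ln(Z_{-k}/Z_0)\ge-C\rho$.

By (C1), $Z_k^2\operatorname{Cov}_k$ is at least as large as both $Z_0^2\operatorname{Cov}_0$ and $Z_{-k}^2\operatorname{Cov}_{-k}$. By (C2), $\operatorname{Cov}_k$ is at most both $\operatorname{Cov}_0$ and $\operatorname{Cov}_{-k}$. Together these give

$$e^{-C\rho}\operatorname{Cov}_0\le\operatorname{Cov}_k\le\operatorname{Cov}_{-k}\le e^{C\rho}\operatorname{Cov}_0 .$$

Integrating in Eq. (7), $I_{3L}(b)=e^{O(\rho)}I_{3L}(0)$.

In the scaling limit $\Delta\le12\mathcal E(x)$. By Eq. (11), replacing this cylinder by the infinite strip costs $O(x^3e^{-3x})$. Take $a'=L$ and $a=\theta L$ with $\theta=x^{-2}$. For $\lambda=1$ and for $\lambda=1-\theta$, Eq. (6) gives

$$\int_\lambda^{\lambda+\theta}[\varphi(\mu+1)-\varphi(\mu)]\,d\mu=e^{O(\rho)}\int_\lambda^{\lambda+\theta}[\varphi^0(\mu+1)-\varphi^0(\mu)]\,d\mu+O(x^3e^{-3x}).$$

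By Eq. (8) with $w=5L/4$, the terms with argument $\mu+1$ are $O(xe^{-5x/4})$. By (Z1), $\varphi^0(\mu)=-x^2e^{-x}[1+O(1/x)]$ on both intervals. Since $\varphi$ is monotone, $\varphi(1)$ lies between its averages over these two intervals. This proves Eq. (3).

### E. Low temperatures

We prove Theorem 4. Write $X=|x|$, so that $km^*L^2\to uX$. Constants may depend on $\varepsilon$. Define $D(w)=p(w;k)-p(w;-k)$. Since $p_\infty$ is even in $b$,

$$|f(w;-k)|=|f(w;k)|+D(w+1)-D(w). \tag{17}$$

We show that, for $3/4\le\lambda\le5/4$ and $0<u\le1/\varepsilon$,

$$\lim_L L\,D(\lambda L)=2X\left[\min(u\lambda,1)+O(uX^{-1/4})\right]. \tag{18}$$

*Upper bound.* Inequality (C3), with $e$ representing the walls, gives $\langle s\rangle_k+\langle s\rangle_{-k}\le2\langle s\rangle_0$. We sum over a column, integrate in $k$ and use Lemma 2(a):

$$D(w)\le2km^*(w+C\xi).$$

This bounds the limit by $2uX(\lambda+C/X)$. Also, Eqs. (8) and (17) give $D(w)\le D(w')+2\Sigma(w')$ for $w'\le w$. With $w'=LX^{-1/2}$, this bounds the limit by $2X+CX^{1/2}$. The two estimates give the upper bound in Eq. (18).

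*Lower bound.* Let $\ell=X^{1/3}\xi$ and $r=X^{1/12}\xi$. Cut the strip into towers of width $\ell$ and height $n\ell$, where $n=\lfloor(w-1)/2\ell\rfloor$. Each tower is attached to one wall and is free elsewhere. The leftover middle rows contribute nothing, by spin-flip symmetry. By (C1),

$$D(w)\ge\frac2\ell\ln\frac{Z_k}{Z_{-k}},$$

where $Z$ now refers to one tower.

Let $\mathbb E$ be the zero-field random-cluster average in the tower, and let $\mathcal C$ be the set of sites joined to the wall. Then

$$\frac{Z_{\pm k}}{Z_0}=\mathbb E\Big[e^{\pm k|\mathcal C|}\prod_{\mathcal C'}\cosh k|\mathcal C'|\Big],$$

where $\mathcal C'$ runs over the other clusters. With the upper sign, the integrand is increasing in the open bonds. FKG therefore gives

$$Z_{-k}/Z_k\le\mathbb Ee^{-2k|\mathcal C|}. \tag{19}$$

Divide the tower into squares $Q_1,\dots,Q_n$, starting at the wall. Let $Q_i^\circ$ be the concentric inner squares of side $\ell'=\ell-2r$. They lie in a central band of width $\ell'$. Let $N_i$ count the sites of $Q_i^\circ$ joined within $Q_i$ to an open circuit around $Q_i^\circ$.

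Let $\mathcal B$ be the event that no open path in the band joins the wall to $Q_n$. Any such path meets all the circuits in $Q_1,\dots,Q_{n-1}$. Outside $\mathcal B$ we thus have $|\mathcal C|\ge\sum_{i<n}N_i$. Each $N_i$ is increasing, and the conditional law in each square dominates the free measure $\mathbb E^{\rm f}$. Hence

$$\mathbb Ee^{-2k|\mathcal C|}\le P(\mathcal B)+\left(\mathbb E^{\rm f}e^{-2kN_1}\right)^{n-1}. \tag{20}$$

Given the outermost circuit, an inner site is joined to it with probability at least $m^*$. By Lemma 2(b),

$$\mathbb E^{\rm f}N_1\ge m^*\ell^2(1-CX^{-1/4}).$$

Two counted sites at distance $d$ both have open arms of length $\min(d/3,r)$, in disjoint squares. Lemma 2(a) then gives $\mathbb E^{\rm f}N_1^2\le C(m^*\ell^2)^2$.

Now use $e^{-z}\le1-z+z^2/2$ and $km^*\ell^2\to uX^{-1/3}$. In the scaling limit, the last term of Eq. (20) is at most

$$\exp\left[-u\lambda X^{1/3}(1-CX^{-1/4})\right]. \tag{21}$$

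To bound $P(\mathcal B)$, let $\mathcal O$ be the event that an open path crosses the band from side to side within $Q_n$. By Lemma 2(b), it has conditional probability at least $1/2$, whatever the bonds outside $Q_n$. Thus $P(\mathcal B)\le2P(\mathcal B\cap\mathcal O)$.

Condition on the bonds outside the band and on the crossing farthest from the wall. The law between this crossing and the wall dominates that of the isolated band with free sides and separately wired ends. Since $\mathcal B$ is decreasing, $P(\mathcal B\cap\mathcal O)$ is at most the probability that those ends are disconnected. This probability is $2Z^{+-}/(Z^{++}+Z^{+-})$.

By duality, $Z^{+-}/Z^{++}$ is the correlation between the two contracted long sides of the band at the dual temperature. Equation (9) bounds it by $\frac12n\ell\,\Sigma^*(\ell')$, where $\Sigma^*$ is $\Sigma$ at that temperature. By (Z2),

$$\limsup_LP(\mathcal B)\le CX\exp\left[-X^{1/3}(1-2X^{-1/4})\right]. \tag{22}$$

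Since $L/\ell=X^{2/3}$, Eqs. (19)–(22) give the lower bound in Eq. (18) for $u\ge1/2$. The function $k\mapsto-\ln\mathbb Ee^{-2k|\mathcal C|}$ is concave and vanishes at zero. The bound at $u=1/2$ therefore extends to all smaller $u$, with the same relative error.

*The force.* By Theorem 1 and (Z1), the term $L^2|f(w;k)|$ from Eq. (17) is $O(e^{-X})$. If $u\le1-\varepsilon$, we bound $|\varphi(1)|$ between its averages over $[1-\varepsilon,1]$ and $[1,1+\varepsilon]$. By Eq. (18), both equal $2uX[1+O(X^{-1/4})]+O(e^{-X})$, which is Eq. (4). If $u\ge1+\varepsilon$, the average over $[(1+\varepsilon)^{-1},1]$ is $O(X^{3/4})$, and it bounds $|\varphi(1)|$. This proves Theorem 4.

### F. Disc-disc geometry

For two discs of radius $R$ at surface separation $L$, the leading Derjaguin approximation [7] reads

$$\frac{F_C^{(dd)}}{k_BT}=\frac{R^{1/2}}{L^{3/2}}\,\hat\vartheta(x,\eta),\qquad\hat\vartheta=\int_1^\infty\frac{\varphi(\lambda)\,d\lambda}{\sqrt{\lambda-1}}. \tag{23}$$

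We do not justify this approximation, but the statements below about $\hat\vartheta$ are exact. At fixed $h$, the field variable changes with the local width. The data of Ref. [7] did not cover this variation. The integral converges because Eq. (8) gives

$$\int_\lambda^\infty|\varphi|\le\frac{2\mathcal E(\lambda x)}\lambda. \tag{24}$$

For $x\to+\infty$ at fixed $\eta$, use Theorem 3 on $[1,2]$ and Eq. (24) beyond it. This gives

$$\hat\vartheta=-\sqrt\pi\,x^{3/2}e^{-x}\,[1+o(1)].$$

This is the zero-field form with amplitude exactly $1$. The fitted value $1.6\pm0.2$ is therefore not the asymptotic one.

For $x\to-\infty$ at fixed $\eta<0$, we have $u\to0$. Theorem 4 gives $\varphi=-2uX[1+o(1)]$ on $[1,(1-\varepsilon)/u]$. This interval contributes $-4X\sqrt{u(1-\varepsilon)}\,[1+o(1)]$ to $\hat\vartheta$.

By Eq. (24), $\int_1^\infty|\varphi|\le2X+2\pi$. At most $[2\varepsilon+o(1)]X$ of this integral lies beyond the interval, so the rest contributes $O(\varepsilon X\sqrt u)$ to $\hat\vartheta$. Letting $\varepsilon\to0$,

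$$\hat\vartheta=-2^{67/32}\,|\eta|^{1/2}|x|^{9/16}\,[1+o(1)].$$

The exponent exceeds the film value $1/8$ because the condensed bridge between the discs widens on cooling.

## IV. Concluding remarks

We have proved that the Casimir force in the $(+,+)$ Ising strip obeys finite-size scaling in the whole temperature-field plane. The enhancement observed in Ref. [7] occurs along every negative iso-field, however weak. It is unbounded, and Eq. (4) gives its exact exponent and amplitude. On heating, all iso-fields approach the zero-field curve with amplitude ratio one.

At intermediate $x$, Eqs. (14) and (16) determine $\vartheta$ but do not give a closed form. Our error exponents are not expected to be optimal. In particular, they do not resolve the wetting corrections to the Kelvin equation [11], so the formula for $x_K$ is only a leading-order result. It would be useful to obtain those corrections and the shape of the rounded step, and to justify Eq. (23).

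## Appendix: Spin correlations on the cylinder for $x>0$

Let $\mathsf T$ be the zero-field row transfer matrix on an even number $M=nL$ of sites, divided by its largest eigenvalue. We symmetrize it so that the in-row bonds stand outside, and use the usual fermionic basis [20].

Its eigenvectors $|\mathbf p\rangle$ are labeled by sets of momenta $2\pi l/M$. Either there is an even number of half-integer $l$, or an odd number of integer $l$. Write the eigenvalues as $e^{-E_{\mathbf p}/L}$. The one-particle energies obey $\cosh\gamma_p=S+S^{-1}-\cos p$, with $S=\sinh2K$. For fixed sets of indices $l$, the following hold in the scaling limit.

(i) $E_{\mathbf p}$ converges [20]. Since $\gamma_p\ge c|p|$, the labels with $E_{\mathbf p}\le E_0$ lie in a fixed finite set, and $\operatorname{Tr}\mathsf T^t$ is bounded for $t\propto L$.

(ii) $L^{1/8}\langle\mathbf p|s_i|\mathbf q\rangle$ converges when $i/L$ does. These matrix elements are given by the product formula of Bugrij and Lisovyy [21, Eq. (12)], proved in Ref. [22]. At finite $M$, its two temperature regimes are related by analytic continuation in $K$. Its scaling limit is the formula of Fonseca and Zamolodchikov [23], [21, Eq. (9)].

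(iii) $\langle\mathbf p|+\rangle/\langle\emptyset|+\rangle$ converges.

To check (iii), recall that the wall state factorizes over pairs $\pm p$ [24]. In the integer sector it also has $p=0$ filled. An empty pair contributes $\cos(\delta_p/2)$ to the overlap. A filled pair contributes $\sin(\delta_p/2)$ times a fixed conventional phase. Here

$$\sinh\gamma_p\cos\delta_p=\cosh2K\,(1-S^{-1}\cos p),\qquad\sinh\gamma_p\sin\delta_p=S^{-1}\sin p .$$

Ratios within one sector are finite products, and they converge.

To compare the sectors, write $\cos^2(\delta_p/2)=\sin^2(p/2)\,e^{2\chi(p)}$. The ratio of the squared overlaps of their lowest states is

$$Me^{-\chi(0)}\exp\Big[\sum_{l\in\mathbb Z}\chi(p)-\sum_{l\in\mathbb Z+1/2}\chi(p)\Big],$$

with both sums over one period. The prefactor tends to $nx$. The exponent is a sum of second differences of $\chi$. The formulas above give $|\chi''|\le C/(L^{-2}+p^2)$ for $|p|\le\pi$, so the $l$th difference is at most $C/(1+l^2)$. Each difference converges, and dominated convergence proves (iii).

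For points at distinct rescaled heights,

$$\langle s_{z_1}\cdots s_{z_j}\rangle=\frac{\langle+|\mathsf T^{t_0}s_{i_1}\mathsf T^{t_1}\cdots s_{i_j}\mathsf T^{t_j}|+\rangle}{\langle+|\mathsf T^{w}|+\rangle},$$

with all $t_\nu$ of order $L$. For such $t$, the vector $\mathsf T^t|+\rangle/\langle\emptyset|+\rangle$ is bounded, because $\tan(\delta_p/2)$ is bounded for $\pi/M\le p<\pi$. Lemma 2(a), applied to two spins on a torus, gives

$$\|\mathsf T^ts_i\mathsf T^t\|^2\le\operatorname{Tr}(\mathsf T^{2t}s_i\mathsf T^{2t}s_i)\le CL^{-1/4}.$$

Divide the numerator and the denominator by $\langle\emptyset|+\rangle^2$, so that the denominator is at least $1$. Split each power of $\mathsf T$ into three equal factors, and restrict the middle one to $E_{\mathbf p}\le E_0$. This changes $L^{j/8}\langle s_{z_1}\cdots s_{z_j}\rangle$ by $O(e^{-cE_0})$, uniformly in $L$. The remaining finite sums converge by (i)–(iii), if $E_0$ is chosen off the limiting spectrum. Letting $E_0\to\infty$ proves the convergence used in Sec. III C.
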